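\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Hp}{H^{p(\cdot)}}
\newcommand{\Mg}{\mathcal M_N}
\newcommand{\MP}{M\mathcal P_0}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Atoms in variable Hardy spaces]{A short proof of the atomic
decomposition of variable Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

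\subjclass[2020]{42B25, 42B30, 42B35}
\keywords{Hardy spaces, variable Lebesgue spaces, atomic decomposition,
Calder\'on reproducing formula}

\begin{abstract}
We give an elementary proof of the atomic decomposition theorem of
Cruz-Uribe and Wang for the variable Hardy spaces $\Hp$, under their
hypothesis on the exponent. We treat bounded atoms, $L^q$ atoms and
finite decompositions. For bounded atoms the theorem reduces to two
pointwise inequalities, and one stopping time argument extends it to
$L^q$ atoms. The proof needs no weighted Hardy spaces, extrapolation or
vector-valued maximal inequalities, and it does not use Diening's
duality theorem.
\end{abstract}

\maketitle

\section{Introduction}

The variable Hardy space $\Hp$ is obtained from the classical space
$H^p$ by letting the exponent depend on the point: a distribution $f$
belongs to it when its grand maximal function satisfies
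\[ \int_{\R^n} \Mg f(x)^{p(x)}\,dx<\infty. \]
These spaces were introduced independently by Nakai and
Sawano~\cite{NS} and by Cruz-Uribe and Wang~\cite{CW}. The central
result of~\cite{CW} extends the atomic decomposition of
Coifman~\cite{Co} and Latter~\cite{La}. It says that the elements of
$\Hp$ are the sums of $(\pp,q)$ atoms, and that
\begin{equation}\label{eqn:intro}
\|f\|_{\Hp}\approx\inf\bigg\{\bigg\|\sum_j\lambda_j
\frac{\chi_{B_j}}{\|\chi_{B_j}\|_\pp}\bigg\|_\pp :
f=\sum_j\lambda_ja_j\bigg\}.
\end{equation}
This holds for $q=\infty$ and for all large finite $q$. In the second
case, if $f$ is a finite sum of atoms, then finite sums suffice in the
infimum. (See~\cite[Theorems 6.3, 7.1 and 7.8]{CW}.) The exponent is
bounded, but need not be continuous: the only other assumption is that
the Hardy-Littlewood maximal operator $M$ is bounded on $L^{\pp/p_0}$
for some $p_0$ below the essential infimum of $\pp$.

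Our purpose is to prove all three statements, in the same generality,
from first principles. We outline the argument here and leave the
precise statements to later sections.

The proof in~\cite{CW} constructs atoms from the Calder\'on-Zygmund
decomposition, with its polynomial corrections. This is preceded by a
density theorem, which depends on the equivalence of several maximal
functions. To estimate a sum of atoms, that proof uses the vector-valued
maximal inequality and, when $q<\infty$, the weighted theory of
Str\"omberg and Torchinsky~\cite{ST} and extrapolation. Both estimates
rely on Diening's theorem~\cite{Di} that $M$ is also bounded on the dual
of $L^{\pp/p_0}$. Later treatments~\cite{CMN,Sa,SHYY} simplify or
generalize parts of this scheme, but they still use vector-valued
inequalities and the maximal operator on a dual space.

We replace this machinery with three observations. Write
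$b_j=\lambda_ja_j$ and $\mu_j=\lambda_j/\|\chi_{B_j}\|_\pp$.

First, if we remove from a tent in the upper half-space any union of
other tents, what remains is the region between two Lipschitz graphs. On
such a region the Calder\'on reproducing formula telescopes, up to a
bounded error. This produces bounded atoms in one step, for an arbitrary
distribution in $\Hp$, and they satisfy
\begin{equation}\label{eqn:intro1}
\sum_j\mu_j\chi_{B_j}\le C\,\Mg f.
\end{equation}

Second, the contribution of each atom to $\Phi_t*f(x)$ is controlled by
an $L^r$ average, $r\le1$, over a ball that does not depend on the atom.
In this range Minkowski's inequality is reversed, so these averages can
simply be added. For any sum $f$ of bounded atoms we get
\begin{equation}\label{eqn:intro2}
\Mg f\le C\,M\bigg(\Big(\sum_j\mu_j\chi_{B_j}\Big)^r\bigg)^{1/r}.
\end{equation}
Hence, when $q=\infty$, \eqref{eqn:intro} follows from one application
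of the scalar maximal inequality.

Third, when $q<\infty$, the sets on which the atoms are large shrink
geometrically in norm. This follows from the boundedness of $M$ and the
concavity of $\Lp$.

The only results we quote in the proof are the classical $L^q$ and weak
$(1,1)$ bounds for $M$ and the basic properties of the norm of $\Lp$.
The maximal characterizations in~\cite{CW} and the applications there to
singular integrals are neither used nor reproved.

Section~\ref{section:prelim} fixes notation, and
Section~\ref{section:calderon} contains the estimate for the reproducing
formula. We treat bounded atoms in Section~\ref{section:infty}, and
$L^q$ atoms and finite decompositions in Section~\ref{section:q}.

\begin{remark}
Several ideas below come from earlier work. Building atoms from a
maximal function and a reproducing formula is due to
Calder\'on~\cite{Ca}; see also Wilson~\cite{Wi} and Song and
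Yan~\cite{SY}. The construction closest to ours is that of Dekel,
Kerkyacharian, Kyriazis and Petrushev~\cite{DKKP} for constant
exponents. They also telescope, but they first bound the piece belonging
to a whole level set and then localize it in two further stages. Here
Lemma~\ref{lemma:lip} replaces all three estimates. Covering by tents
over balls is familiar from the theory of tent spaces; see, for
instance,~\cite{AK}. An estimate like~\eqref{eqn:intro2} for cubes of a
single size appears in Frazier and Jawerth~\cite{FJ}.

Lemma~\ref{lemma:GK} is an inequality of Grafakos-Kalton type~\cite{GK};
for proofs by duality or extrapolation, see~\cite{CMN,Sa}. The iteration
over Calder\'on-Zygmund level sets in its proof goes back to
Diening~\cite[Theorem~5.6]{Di} (see also~\cite[Lemma~5.1]{Le1}).
Lerner~\cite{Le2} recently proved that finite concavity and the
boundedness of $M$ on a Banach function space imply its boundedness on
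the associate space. We claim no novelty for this mechanism. The saving
comes from applying it directly to the sum of atoms, with no duality
theorem in between.
\end{remark}

\section{Preliminaries}\label{section:prelim}

Let $\pp:\R^n\to(0,\infty)$ be measurable, with essential infimum
$p_->0$ and essential supremum $p_+<\infty$. Set
\[ \rho(g)=\int_{\R^n}|g(x)|^{p(x)}\,dx,\qquad
\|g\|_\pp=\inf\{\lambda>0:\rho(g/\lambda)\le1\}, \]
and let $\Lp$ be the space of functions with $\|g\|_\pp<\infty$. Note
that $\rho(\lambda g)$ lies between $\lambda^{p_-}\rho(g)$ and
$\lambda^{p_+}\rho(g)$. It follows that $g\in\Lp$ exactly when
$\rho(g)<\infty$, that $\rho(g/\|g\|_\pp)=1$ for non-zero $g\in\Lp$, and
that the monotone and dominated convergence theorems hold for
$\|\cdot\|_\pp$. If $0<r\le\min(1,p_-)$, then the identity
$\|g\|_\pp^r=\||g|^r\|_{\pp/r}$ and the triangle inequality in
$L^{\pp/r}$ give
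\begin{equation}\label{eqn:triangle}
\Big\|\sum_jg_j\Big\|_\pp^r\le\sum_j\|g_j\|_\pp^r.
\end{equation}
For these facts, see~\cite[Chapter~2]{CF}. We also need a standard
inequality in the opposite direction.

\begin{lemma}\label{lemma:concave}
Let $s=\max(1,p_+)$. If $g,h\in\Lp$ are non-negative, then
\[ \|g\|_\pp^s+\|h\|_\pp^s\le\|g+h\|_\pp^s. \]
\end{lemma}

\begin{proof}
We may assume that $a=\|g\|_\pp$ and $b=\|h\|_\pp$ are positive and that
$a^s+b^s=1$. Since $s\ge1$ and $t\mapsto t^{p(x)/s}$ is concave,
\[ (g+h)^{p(x)}\ge(g^s+h^s)^{p(x)/s}
\ge a^s(g/a)^{p(x)}+b^s(h/b)^{p(x)}. \]
Integrating, we get $\rho(g+h)\ge1$, and so $\|g+h\|_\pp\ge1$.
\end{proof}

\subsection{Maximal operators}
For a ball or cube $E$ and $0<q\le\infty$, write
$\av{g}{q,E}=|E|^{-1/q}\|g\chi_E\|_q$. For finite $q$ let
\[ M_qg(x)=\sup_{Q\ni x}\av{g}{q,Q}, \]
where $Q$ ranges over cubes with sides parallel to the axes, and let
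$M=M_1$. If $B$ is a ball containing $x$, then
$\av{g}{q,B}\le C(n,q)M_qg(x)$.

Following~\cite{CW}, we write $\pp\in\MP$ if $M$ is bounded on
$L^{\pp/p_0}$ for some $p_0$ with $0<p_0<p_-$. From now on we fix such
$\pp$ and $p_0$, and an integer $N>n/p_0+n+1$. Define
\[ d=\max\big(-1,\lfloor n(1/p_0-1)\rfloor\big),\qquad
r=\frac{n}{n+d+1}. \]
Then $r\le1$, $r<p_0$ and $N>n+d+1$. By H\"older's inequality and our
hypothesis, there is a constant $K\ge1$ such that
\begin{equation}\label{eqn:max}
\|M_rg\|_\pp\le\|M_{p_0}g\|_\pp\le K\|g\|_\pp.
\end{equation}

Let $\Ss_N$ be the set of Schwartz functions $\Phi$ such that
$|x^\alpha D^\beta\Phi(x)|\le1$ for all $x$ and all
$|\alpha|,|\beta|\le N$, and put $\Phi_t(x)=t^{-n}\Phi(x/t)$.

\begin{definition}
The grand maximal function of $f\in\Ss'$ is
\[ \Mg f(x)=\sup_{\Phi\in\Ss_N}\,\sup_{t>0}|\Phi_t*f(x)|. \]
We say that $f\in\Hp$ if $\|f\|_{\Hp}=\|\Mg f\|_\pp$ is finite.
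\end{definition}

Constants $C$ and $c$ may depend on $n$, $\pp$, $p_0$, $N$ and $q$;
subscripts indicate any further dependence. We will repeatedly sum a
geometric series in the following form:
\begin{equation}\label{eqn:geom}
\text{if } 2^k\chi_{E_k}\le F \text{ for all } k\in\Z,
\text{ then } \sum_k2^k\chi_{E_k}\le2F.
\end{equation}

\subsection{Tents}
Given a ball $B$, let $h_B(y)=\frac12\dist(y,\R^n\setminus B)$. The tent
over $B$ is the set $\{(y,t):0<t<h_B(y)\}$. If $(y,t)$ lies in this
tent, then $B(y,t)\subset B$. We will use Whitney's covering lemma in
the following form.

\begin{lemma}\label{lemma:whitney}
Let $\Omega\ne\R^n$ be open. There is a countable family of balls
$B_i\subset\Omega$ such that $\sum_i\chi_{B_i}\le30^n$, and such that
$(y,t)$ lies in the tent over some $B_i$ whenever
$B(y,10t)\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\delta(z)=\dist(z,\R^n\setminus\Omega)$. Choose a maximal disjoint
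family of balls $B(z_i,\delta(z_i)/10)$ with $z_i\in\Omega$, and let
$B_i=B(z_i,\delta(z_i)/2)$. If $x\in B_i$, then
$\frac23\delta(x)<\delta(z_i)<2\delta(x)$, so the $i$-th ball of the
disjoint family has radius at least $\delta(x)/15$ and lies in
$B(x,2\delta(x))$. This bounds the overlap.

If $B(y,10t)\subset\Omega$, then by maximality
$|y-z_i|<(\delta(y)+\delta(z_i))/10$ for some~$i$. Since
$\delta(y)\le\delta(z_i)+|y-z_i|$, this gives $|y-z_i|<\delta(z_i)/4$.
Hence $t\le\delta(y)/10<\delta(z_i)/8<h_{B_i}(y)$.
\end{proof}

\section{The Calder\'on reproducing formula}\label{section:calderon}

Fix an integer $L\ge n/p_0$; then $L\ge d$ and $L>n/p_-$. Choose an even
function $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi\,dx=1$ and
$\int x^\alpha\varphi\,dx=0$ for $0<|\alpha|\le L$. (The monomials are
linearly independent functionals on $C_c^\infty(B(0,1))$, so we can
prescribe these moments and then take the even part.) Let
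$\psi=2(n\varphi+x\cdot\nabla\varphi)$, so that
$\psi_t=-2t\,\partial_t\varphi_t$. Then $\psi$ is even and supported in
$B(0,1)$. Its moments of order at most $L$ vanish, since those of
$\varphi_t$ do not depend on $t$.

Given $f\in\Ss'$, define the smooth functions
\[ u(\cdot,t)=\varphi_t*f,\qquad
v(\cdot,t)=\varphi_t*u(\cdot,t)=(\varphi*\varphi)_t*f. \]
Since $-t\,\partial_tv(\cdot,t)=\psi_t*u(\cdot,t)$, for
$0<a\le b<\infty$ we have
\begin{equation}\label{eqn:telescope}
\int_a^b\!\int_{\R^n}u(y,t)\psi_t(x-y)\,dy\,\frac{dt}t=v(x,a)-v(x,b).
\end{equation}
Our atoms will be pieces of this integral. For a measurable set
$R\subset\R^{n+1}_+$ and $0<\epsilon<T<\infty$, let
\[ f_R^{\epsilon,T}(x)=\int_\epsilon^T\!\int_{\R^n}
\chi_R(y,t)u(y,t)\psi_t(x-y)\,dy\,\frac{dt}t. \]

\begin{lemma}\label{lemma:lip}
Let $g,h:\R^n\to[0,\infty)$ be Lipschitz with constant $1/2$, and let
\[ R=\{(y,t)\in\R^{n+1}_+:g(y)\le t<h(y)\}. \]
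If $|u|\le\lambda$ on $R$, then $|f_R^{\epsilon,T}|\le C_0\lambda$,
where $C_0$ depends only on $\varphi$.
\end{lemma}

\begin{proof}
Fix $x$. At height $t$ the integral only involves the slice
$B(x,t)\times\{t\}$, and on $B(x,t)$ the functions $g$ and $h$ differ
from $g(x)$ and $h(x)$ by less than $t/2$. So the slice is contained in
$R$ if $2g(x)\le t\le\frac23h(x)$, and it misses $R$ unless
$\frac23g(x)<t<2h(x)$.

The heights $t\in[\epsilon,T]$ with $2g(x)\le t\le\frac23h(x)$, if there
are any, form an interval $[a,b]$. By~\eqref{eqn:telescope} they
contribute $v(x,a)-v(x,b)$. The slices at heights $a$ and $b$ lie in
$R$, so this is at most $2\|\varphi\|_1\lambda$ in absolute value. Every
other height that contributes lies in $(\frac23g(x),2g(x))$ or in
$(\frac23h(x),2h(x))$, and together these give at most
$2\log3\cdot\|\psi\|_1\lambda$.
\end{proof}

\section{The atomic decomposition: $(\pp,\infty)$ atoms}
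\label{section:infty}

\begin{definition}
A \emph{block} on a ball $B$ is a function $b\in L^1$ that vanishes
almost everywhere outside $B$ and satisfies $\int x^\alpha b(x)\,dx=0$
for $|\alpha|\le d$. (If $d=-1$, the moment condition is empty.) For
$1<q\le\infty$, a $(\pp,q)$ \emph{atom} on $B$ is a block $a$ on $B$
with $\av{a}{q,B}\le\|\chi_B\|_\pp^{-1}$.
\end{definition}

These are the atoms of~\cite{CW}. Given atoms $a_j$ on balls $B_j$ and
coefficients $\lambda_j\ge0$, set
\[ \mathcal A(\{\lambda_j,B_j\})=\bigg\|\sum_j\lambda_j
\frac{\chi_{B_j}}{\|\chi_{B_j}\|_\pp}\bigg\|_\pp. \]
With $b_j=\lambda_ja_j$ and $\mu_j=\lambda_j/\|\chi_{B_j}\|_\pp$, a
series of $(\pp,q)$ atoms is the same thing as a series of blocks with
$\av{b_j}{q,B_j}\le\mu_j$, and
$\mathcal A=\|\sum_j\mu_j\chi_{B_j}\|_\pp$. We use this normalization in
the proofs.

\begin{theorem}\label{thm:infty}
Let $\pp\in\MP$. Every series $\sum_j\lambda_ja_j$ of $(\pp,\infty)$
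atoms with $\mathcal A(\{\lambda_j,B_j\})<\infty$ converges in $\Ss'$
and in $\Hp$. Every $f\in\Hp$ is the sum of such a series, and
\[ \|f\|_{\Hp}\approx\inf\Big\{\mathcal A(\{\lambda_j,B_j\}):
f=\sum_j\lambda_ja_j\Big\}. \]
\end{theorem}

We deduce the theorem from two pointwise estimates.

\begin{lemma}\label{lemma:sum}
Let $b_j$ be blocks on balls $B_j$, and suppose that
$g=\sum_j\chi_{B_j}Mb_j$ is in $\Lp$. Then $\sum_jb_j$ converges in
$\Ss'$ and in $\Hp$, and its sum $f$ satisfies $\Mg f\le CM_rg$. In
particular, $\|f\|_{\Hp}\le C\|g\|_\pp$.
\end{lemma}

\begin{lemma}\label{lemma:decomp}
Given $f\in\Hp$, there are blocks $b_j$ on balls $B_j$ and numbers
$\mu_j\ge\|b_j\|_\infty$ such that $f=\sum_jb_j$ in $\Ss'$ and
$\sum_j\mu_j\chi_{B_j}\le C\Mg f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
If $\|b_j\|_\infty\le\mu_j$, then $Mb_j\le\mu_j$. So
Lemma~\ref{lemma:sum} gives the convergence of the series and the bound
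$\|f\|_{\Hp}\le C\mathcal A$. Lemma~\ref{lemma:decomp} gives a
decomposition of any $f\in\Hp$ with $\mathcal A\le C\|f\|_{\Hp}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:sum}]
Let $g_j=\chi_{B_j}Mb_j$, and let $t_j$ be the radius of $B_j$. We claim
that for all $\Phi\in\Ss_N$, $x\in\R^n$ and $t>0$,
\begin{equation}\label{eqn:pointwise}
\sum_j|\Phi_t*b_j(x)|\le CM_rg(x).
\end{equation}

We first prove this when $\Phi$ is instead a smooth function supported
in $B(0,1)$ whose derivatives of orders $0,\dots,d+1$ are bounded
by~$1$. Let $B=B(x,3t)$. Only those $B_j$ that meet $B(x,t)$ contribute.
If $t_j\le t$, then $B_j\subset B$. Subtract from $\Phi_t(x-\cdot)$ its
Taylor polynomial of degree $d$ at the center of $B_j$ (or nothing, if
$d=-1$). Since $n+d+1=n/r$, we get
\[ |\Phi_t*b_j(x)|\le C\Big(\frac{t_j}t\Big)^{n+d+1}\av{b_j}{1,B_j}
\le C\Big(\frac{|B_j|}{|B|}\Big)^{1/r}\inf_{B_j}Mb_j
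\le C\av{g_j}{r,B}. \]
If $t_j>t$, then $B_j\cap B$ contains a ball of radius $t$, and again
\[ |\Phi_t*b_j(x)|\le C\av{b_j}{1,B}\le C\inf_BMb_j
\le C\av{g_j}{r,B}. \]
Since $r\le1$ and $g_j\ge0$, the reverse Minkowski inequality gives
\[ \sum_j\av{g_j}{r,B}\le\av{g}{r,B}\le CM_rg(x), \]
which proves~\eqref{eqn:pointwise} in this case.

Now let $\Phi\in\Ss_N$, and fix $\eta\in C_c^\infty(B(0,1))$ equal to
$1$ on $B(0,1/2)$. Then $\Phi=\sum_{i\ge0}(\Phi^i)_{2^i}$, with bounded
partial sums, where $\Phi^0=\Phi\eta$ and
\[ \Phi^i(y)=2^{in}\Phi(2^iy)\big(\eta(y)-\eta(2y)\big),\qquad i\ge1. \]
Each $\Phi^i$ is supported in $B(0,1)$, and its derivatives of orders
$0,\dots,d+1$ are bounded by $C2^{-i(N-n-d-1)}$. These bounds are
summable, so~\eqref{eqn:pointwise} follows from the first case.

By~\eqref{eqn:max} there is a point $x$ with $M_rg(x)<\infty$. Given
$\phi\in\Ss$, apply~\eqref{eqn:pointwise} at this point with $t=1$ and
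$\Phi$ a multiple of $\phi(x-\cdot)$. This bounds
$\sum_j|\int b_j\phi\,dy|$ by a Schwartz seminorm of $\phi$. Hence the
series converges to some $f\in\Ss'$, and $\Mg f\le CM_rg$
by~\eqref{eqn:pointwise}. The same estimate for the tails, together
with~\eqref{eqn:max} and dominated convergence, shows that
\[ \Big\|f-\sum_{j\le J}b_j\Big\|_{\Hp}
\le C\Big\|\sum_{j>J}g_j\Big\|_\pp\longrightarrow0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:decomp}]
With $u$ as in Section~\ref{section:calderon}, let
\[ u^*(x)=\sup_{|x-y|<10t}|u(y,t)|. \]
The translates $\varphi(\cdot+z)$, $|z|<10$, lie in a fixed multiple of
$\Ss_N$, so $u^*\le C\Mg f$. In particular $\rho(u^*)<\infty$, and the
open sets $\Omega_k=\{u^*>2^k\}$, $k\in\Z$, have finite measure. Let
$B_{k,1},B_{k,2},\dots$ be the balls given by Lemma~\ref{lemma:whitney}
for $\Omega_k$, and let $\mu_{k,i}=C_02^{k+1}$. By~\eqref{eqn:geom},
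\[ \sum_{k,i}\mu_{k,i}\chi_{B_{k,i}}\le C\sum_k2^k\chi_{\Omega_k}
\le Cu^*\le C\Mg f. \]

\smallskip
\emph{The regions.}
Say that $(l,m)$ precedes $(k,i)$ if $l>k$, or if $l=k$ and $m<i$. Let
$R_{k,i}$ be the tent over $B_{k,i}$ with all the preceding tents
removed. Then
\[ R_{k,i}=\{(y,t)\in\R^{n+1}_+:g_{k,i}(y)\le t<h_{B_{k,i}}(y)\}, \]
where $g_{k,i}$ is the supremum of the preceding functions
$h_{B_{l,m}}$, or $0$ if there are none. This supremum is finite because
those balls lie in $\Omega_k$, and so it is Lipschitz with
constant~$1/2$.

If $|u(y,t)|>2^l$, then $B(y,10t)\subset\Omega_l$, so $(y,t)$ lies in a
tent of level $l$. Hence $|u|\le2^{k+1}$ on $R_{k,i}$, and by
Lemma~\ref{lemma:lip},
\begin{equation}\label{eqn:size}
|f_{R_{k,i}}^{\epsilon,T}|\le\mu_{k,i}
\qquad\text{for all } 0<\epsilon<T<\infty.
\end{equation}
It also follows that each $(y,t)$ with $u(y,t)\ne0$ lies in some tent.
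The levels $l$ of the tents containing it are bounded above, since
$B(y,t)\subset\Omega_l$ for each of them and $u^*$ is finite almost
everywhere. So there is a first such tent. Thus the disjoint sets
$R_{k,i}$ cover $\{u\ne0\}$.

\smallskip
\emph{The blocks.}
Since $u^*\ge|u(y,t)|$ on $B(y,t)$, we have
\[ |B(y,t)|\min\big(|u(y,t)|^{p_-},|u(y,t)|^{p_+}\big)\le\rho(u^*), \]
and so $|u(y,t)|\le C_f(t^{-n/p_-}+t^{-n/p_+})$. For $\phi\in\Ss$,
Taylor's formula and the vanishing moments of $\psi$ give
$\|\psi_t*\phi\|_1\le C_\phi\min(1,t^{L+1})$. Therefore, for every
measurable $R\subset\R^{n+1}_+$ the integral
\[ f_R(\phi)=\iint_Ru(y,t)\,(\psi_t*\phi)(y)\,dy\,\frac{dt}t \]
converges absolutely. By Fubini's theorem it is the limit of
$\int f_R^{\epsilon,T}\phi\,dx$ as $\epsilon\to0$ and $T\to\infty$. If
$R=\R^{n+1}_+$, then $f_R=f$ by~\eqref{eqn:telescope}, because
$v(\cdot,\epsilon)\to f$ in $\Ss'$ and $v(\cdot,T)\to0$ uniformly.

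Set $b_{k,i}=f_{R_{k,i}}$. By the countable additivity of the integral,
$f(\phi)=\sum_{k,i}b_{k,i}(\phi)$, in any order. By~\eqref{eqn:size},
$|b_{k,i}(\phi)|\le\mu_{k,i}\|\phi\|_1$, so $b_{k,i}$ is a function
bounded by $\mu_{k,i}$. Finally, suppose that $\phi$ agrees on $B_{k,i}$
with a polynomial of degree at most $L$. Then $\psi_t*\phi(y)=0$ on the
tent over $B_{k,i}$, so $b_{k,i}(\phi)=0$. Taking first the zero
polynomial and then the monomials, we see that $b_{k,i}$ is a block on
$B_{k,i}$.
\end{proof}

\section{The atomic decomposition: $(\pp,q)$ atoms}\label{section:q}

\subsection{Infinite decompositions}
With $K$ as in~\eqref{eqn:max} and $s=\max(1,p_+)$, define
\[ A=2^{n+1},\qquad \theta=\big(1-(2^{1+1/r}K)^{-s}\big)^{1/s},\qquad
q_0=\max\Big(1,\frac{\log A}{\log(1/\theta)}\Big). \]
Thus $0<\theta<1$, and $A^{1/q}\theta<1$ for $q>q_0$.

\begin{theorem}\label{thm:q}
Let $\pp\in\MP$ and $q_0<q<\infty$. Then Theorem~\ref{thm:infty} holds
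with $(\pp,q)$ atoms in place of $(\pp,\infty)$ atoms.
\end{theorem}

We need only one more inequality, and it involves no cancellation.

\begin{lemma}\label{lemma:GK}
Let $q_0<q<\infty$. If the functions $g_j\ge0$ vanish outside balls
$B_j$ and $\av{g_j}{q,B_j}\le\mu_j$, then
\[ \Big\|\sum_jg_j\Big\|_\pp\le C\Big\|\sum_j\mu_j\chi_{B_j}\Big\|_\pp. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Every $(\pp,\infty)$ atom is a $(\pp,q)$ atom, so
Theorem~\ref{thm:infty} provides the decomposition. Conversely, let
$b_j$ be blocks with $\av{b_j}{q,B_j}\le\mu_j$. Since $M$ is bounded on
$L^q$, the functions $g_j=\chi_{B_j}Mb_j$ satisfy
$\av{g_j}{q,B_j}\le C\mu_j$. Now apply Lemmas~\ref{lemma:GK}
and~\ref{lemma:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:GK}]
By monotone convergence we may assume that the family is finite and that
every $\mu_j$ is positive. Let $G=\sum_j\mu_j\chi_{B_j}$. We sort the
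balls by the median of $G$. Let $k(j)$ be the least integer $k$ such
that $G\le2^k$ on at least half of $B_j$, and define
\[ S_j=B_j\cap\{G\le2^{k(j)}\},\qquad H_k=\sum_{k(j)=k}g_j,\qquad
V_k=\bigcup_{k(j)=k}2B_j. \]
By minimality, $G>2^{k(j)-1}$ on at least half of $B_j$. Hence
$M_rG\ge c2^k$ on $V_k$, and by~\eqref{eqn:geom},
\begin{equation}\label{eqn:V}
\sum_k2^k\chi_{V_k}\le CM_rG.
\end{equation}

\smallskip
\emph{Averages of $H_k$.}
We claim that there is a constant $C_1=C_1(n,q)$ such that
\begin{equation}\label{eqn:local}
\av{H_k}{q,Q}\le C_12^k\qquad\text{for every cube } Q\not\subset V_k.
\end{equation}
Fix $x\in Q\setminus V_k$. If $k(j)=k$ and $B_j$ meets $Q$, then the
radius of $B_j$ is at most $\diam Q$, because $x\notin2B_j$. So
$B_j\subset Q^*=B(x,3\diam Q)$. Let $w\ge0$ be supported in $Q$, with
$\|w\|_{q'}=1$. By H\"older's inequality, and since $|S_j|\ge|B_j|/2$,
\[ \int g_jw\,dy\le\mu_j|B_j|\av{w}{q',B_j}
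\le C\mu_j\int_{S_j}M_{q'}w\,dy. \]
Now $\sum_{k(j)=k}\mu_j\chi_{S_j}\le G\chi_{\{G\le2^k\}}\le2^k$. Summing
over the balls that meet $Q$ and using the weak $(1,1)$ inequality for
$M$, we get
\[ \int H_kw\,dy\le C2^k\int_{Q^*}M_{q'}w\,dy
\le C2^k\int_0^\infty\min(|Q^*|,\lambda^{-q'})\,d\lambda
\le C2^k|Q|^{1/q}. \]
Taking the supremum over $w$ proves~\eqref{eqn:local}.

\smallskip
\emph{Geometric decay.}
For $m\ge0$, let $U_{k,m}$ be the union of the dyadic cubes $Q$ with
$\av{H_k}{q,Q}>C_12^kA^{m/q}$, and let
\[ F_m=\sum_k2^k\chi_{U_{k,m}}. \]
The sets $U_{k,m}$ decrease in $m$, and by~\eqref{eqn:local} they lie in
the bounded set $V_k$. So $\|F_0\|_\pp\le C\|G\|_\pp<\infty$
by~\eqref{eqn:V} and~\eqref{eqn:max}.

Let $Q$ be maximal among the cubes defining $U_{k,m}$. Its parent is not
one of them, so $\int_QH_k^q\,dy\le2^nA^m(C_12^k)^q|Q|$. For $l\ge1$,
the maximal cubes defining $U_{k,m+l}$ that meet $Q$ are disjoint and
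contained in $Q$. Adding their measures gives
\begin{equation}\label{eqn:sparse}
|Q\cap U_{k,m+l}|\le2^nA^{-l}|Q|.
\end{equation}
In particular, $U_{k,m}\setminus U_{k,m+1}$ fills at least half of $Q$,
and on this set $F_m-F_{m+1}\ge2^k$. Therefore
$M_r(F_m-F_{m+1})\ge2^{k-1/r}$ on $U_{k,m}$. By~\eqref{eqn:geom}
and~\eqref{eqn:max},
\[ \|F_m\|_\pp\le2^{1+1/r}K\|F_m-F_{m+1}\|_\pp. \]
Lemma~\ref{lemma:concave} now yields
\[ \|F_{m+1}\|_\pp^s\le\|F_m\|_\pp^s-\|F_m-F_{m+1}\|_\pp^s
\le\theta^s\|F_m\|_\pp^s, \]
and so
\begin{equation}\label{eqn:decay}
\|F_m\|_\pp\le C\theta^m\|G\|_\pp.
\end{equation}

\smallskip
\emph{Conclusion.}
The function $H_k$ vanishes outside $V_k$. By the Lebesgue
differentiation theorem, $H_k\le C_12^kA^{m/q}$ almost everywhere
outside $U_{k,m}$, and by~\eqref{eqn:sparse} the set $\bigcap_mU_{k,m}$
is null. Hence, almost everywhere,
\[ \sum_jg_j=\sum_kH_k\le C_1\sum_k2^k\chi_{V_k}
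+C_1\sum_{m\ge0}A^{(m+1)/q}F_m. \]
By \eqref{eqn:triangle}, \eqref{eqn:V}, \eqref{eqn:max}
and~\eqref{eqn:decay},
\[ \Big\|\sum_jg_j\Big\|_\pp^r
\le C\Big(1+\sum_{m\ge0}(A^{1/q}\theta)^{mr}\Big)\|G\|_\pp^r, \]
and the series converges because $q>q_0$.
\end{proof}

\begin{remark}\label{remark:range}
Our threshold $q_0$ is not optimal; for log-H\"older exponents every
$q>\max(1,p_+)$ is admissible~\cite{Sa}. In~\cite[Remark~7.2]{CW} a
different threshold is given, in terms of the norm $D$ of $M$ on
$L^{(\pp/p_0)'}$, namely $\max(1,p_+,p_0\tau)$ with $\tau=1+2^{n+3}D$.
Our proof covers that range as well, if we borrow the weights used
there. It is enough to prove~\eqref{eqn:decay} with $A^{-1/(p_0\tau)}$
in place of $\theta$.

Given $w_0\ge0$ with $\|w_0\|_{(\pp/p_0)'}=1$, let
$w=\sum_{i\ge0}(2D)^{-i}M^iw_0$, where $M^i$ is the $i$-th iterate of
$M$. Then $w_0\le w$, $\|w\|_{(\pp/p_0)'}\le2$ and $Mw\le2Dw$. By the
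sharp reverse H\"older inequality~\cite{LOP}, the last property implies
that $\av{w}{\tau',Q}\le C\av{w}{1,Q}$ for all cubes $Q$, where
$\tau'=1+(2^{n+3}D)^{-1}$. H\"older's inequality and~\eqref{eqn:sparse}
then give $w(U_{k,m})\le CA^{-m/\tau}w(U_{k,0})$. Since
$F_m^{p_0}\approx\sum_k2^{kp_0}\chi_{U_{k,m}}$,
\[ \int F_m^{p_0}w_0\,dx\le CA^{-m/\tau}\int F_0^{p_0}w\,dx
\le CA^{-m/\tau}\|F_0\|_\pp^{p_0}. \]
The supremum of the left-hand side over $w_0$ is comparable to
$\|F_m\|_\pp^{p_0}$ (see~\cite[Chapter~2]{CF}), which is what we needed.
So Theorem~\ref{thm:q} and Theorem~\ref{thm:finite} below also hold for
$\max(1,p_0\tau)<q<\infty$.
\end{remark}

\subsection{Finite decompositions}
The bound~\eqref{eqn:size} is uniform in the truncation, so the finite
decomposition needs no new construction.

\begin{theorem}\label{thm:finite}
Let $\pp\in\MP$ and $q_0<q<\infty$. If $f$ is a finite linear
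combination of $(\pp,q)$ atoms, then
\[ \|f\|_{\Hp}\approx\inf\Big\{\mathcal A(\{\lambda_j,B_j\}):
f=\sum_{j=1}^J\lambda_ja_j\Big\}, \]
where only finite sums of $(\pp,q)$ atoms are allowed in the infimum.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:q}, $f\in\Hp$ and $\|f\|_{\Hp}$ is at most a
constant times the infimum. For the converse, note that $f$ is in $L^q$
and is a block on $B(0,\ell)$ for some $\ell\ge1$. List the regions,
balls and numbers from the proof of Lemma~\ref{lemma:decomp} as $R_j$,
$B_j$, $\mu_j$, $j\ge1$, and let $E_J=\bigcup_{j>J}R_j$. For
$0<\epsilon<\ell<T$, \eqref{eqn:telescope} gives
\[ f=\sum_{j\le J}f_{R_j}^{\epsilon,T}+e_1+e_2+e_3, \]
where
\[ e_1=v(\cdot,T),\qquad e_2=f-v(\cdot,\epsilon),\qquad
e_3=f_{E_J}^{\epsilon,T}. \]
By Fubini's theorem and~\eqref{eqn:size}, $f_{R_j}^{\epsilon,T}$ is a
block on $B_j$ bounded by $\mu_j$. The three errors are blocks on
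$B=B(0,3T)$: the first two inherit their vanishing moments from $f$, and
the third from $\psi$.

Given $\delta>0$, we choose $T$, $\epsilon$ and $J$, in this order, so
that $\av{e_i}{q,B}\|\chi_B\|_\pp\le\delta$ for $i=1,2,3$. Taylor's
formula and the vanishing moments of $f$ give
$\|e_1\|_\infty\le C_fT^{-n-d-1}=C_fT^{-n/r}$. On the other hand,
$\chi_B\le CT^{n/p_0}M_{p_0}\chi_{B(0,1)}$, so
$\|\chi_B\|_\pp\le CT^{n/p_0}$ by~\eqref{eqn:max}. Since $r<p_0$, any
large $T$ will do. Next, $e_2\to0$ in $L^q$ as $\epsilon\to0$, because
$q<\infty$. Finally, $u$ is integrable on $\R^n\times[\epsilon,T]$ and
the sets $E_J$ decrease to the empty set, so $e_3\to0$ uniformly as
$J\to\infty$.

Each $e_i$ is now $\delta$ times a $(\pp,q)$ atom.
By~\eqref{eqn:triangle} we have a finite decomposition of $f$ with
\[ \mathcal A^r\le\Big\|\sum_j\mu_j\chi_{B_j}\Big\|_\pp^r+3\delta^r
\le C\|f\|_{\Hp}^r+3\delta^r. \]
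Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~Amenta and M.~Kemppainen, \emph{Non-uniformly local tent
spaces}, arXiv:1309.5758.

\bibitem{Ca} A.-P.~Calder\'on, \emph{An atomic decomposition of
distributions in parabolic $H^p$ spaces}, Adv. Math. \textbf{25} (1977),
216--225.

\bibitem{Co} R.~R.~Coifman, \emph{A real variable characterization of
$H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CF} D.~Cruz-Uribe and A.~Fiorenza, \emph{Variable Lebesgue
Spaces: Foundations and Harmonic Analysis}, Birkh\"auser, 2013.

\bibitem{CMN} D.~Cruz-Uribe, K.~Moen and H.~V.~Nguyen, \emph{A new
approach to norm inequalities on weighted and variable Hardy spaces},
arXiv:1902.01519.

\bibitem{CW} D.~Cruz-Uribe and L.-A.~D.~Wang, \emph{Variable Hardy
spaces}, Indiana Univ. Math. J. \textbf{63} (2014), 447--493. Numbering
follows arXiv:1211.6505.

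\bibitem{DKKP} S.~Dekel, G.~Kerkyacharian, G.~Kyriazis and P.~Petrushev,
\emph{A new proof of the atomic decomposition of Hardy spaces},
arXiv:1409.0419.

\bibitem{Di} L.~Diening, \emph{Maximal function on Musielak-Orlicz
spaces and generalized Lebesgue spaces}, Bull. Sci. Math. \textbf{129}
(2005), 657--700.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93}
(1990), 34--170.

\bibitem{GK} L.~Grafakos and N.~Kalton, \emph{Multilinear
Calder\'on-Zygmund operators on Hardy spaces}, Collect. Math.
\textbf{52} (2001), 169--179.

\bibitem{La} R.~H.~Latter, \emph{A characterization of $H^p(\R^n)$ in
terms of atoms}, Studia Math. \textbf{62} (1978), 93--101.

\bibitem{Le1} A.~K.~Lerner, \emph{On a dual property of the maximal
operator on weighted variable $L^p$ spaces}, arXiv:1509.07664.

\bibitem{Le2} A.~K.~Lerner, \emph{Dual boundedness of the maximal
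operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LOP} A.~K.~Lerner, S.~Ombrosi and C.~P\'erez, \emph{Sharp $A_1$
bounds for Calder\'on-Zygmund operators and the relationship with a
problem of Muckenhoupt and Wheeden}, Int. Math. Res. Not. IMRN (2008),
Art. ID rnm161.

\bibitem{NS} E.~Nakai and Y.~Sawano, \emph{Hardy spaces with variable
exponents and generalized Campanato spaces}, J. Funct. Anal.
\textbf{262} (2012), 3665--3748.

\bibitem{Sa} Y.~Sawano, \emph{Atomic decompositions of Hardy spaces with
variable exponents and its application to bounded linear operators},
Integral Equations Operator Theory \textbf{77} (2013), 123--148.

\bibitem{SHYY} Y.~Sawano, K.-P.~Ho, D.~Yang and S.~Yang, \emph{Hardy
spaces for ball quasi-Banach function spaces}, Dissertationes Math.
\textbf{525} (2017), 1--102.

\bibitem{SY} L.~Song and L.~Yan, \emph{A maximal function
characterization for Hardy spaces associated to nonnegative self-adjoint
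operators satisfying Gaussian estimates}, Adv. Math. \textbf{287}
(2016), 463--484.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy
Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Wi} J.~M.~Wilson, \emph{On the atomic decomposition for Hardy
spaces}, Pacific J. Math. \textbf{116} (1985), 201--207.

\end{thebibliography}

\end{document}
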